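\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}^c}
\newcommand{\Leaf}{\mathcal{L}}

\title[Centre foliations as level sets]{Centre foliations of surface endomorphisms as level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hall and Hammerlindl that a partially
hyperbolic endomorphism of $\bbT^2$ with hyperbolic linearisation is dynamically
coherent and leaf conjugate to that linearisation. The centre leaves are obtained
directly, as the level sets of an explicit function on the plane.

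\medskip
\noindent\textbf{Keywords:} Partial hyperbolicity, torus endomorphisms, centre
foliation, leaf conjugacy.
\end{abstract}

\maketitle

\section{Introduction}

The centre direction of a partially hyperbolic map is in general only continuous,
and there may be no foliation tangent to it. For endomorphisms of the $2$-torus,
Hall and Hammerlindl \cite{HH21} found a condition on the homotopy class which
guarantees such a foliation and determines it up to homeomorphism. The purpose of
this paper is to prove their result by an elementary argument in the plane.

We first fix the terminology. A \emph{cone family} $\Cone$ on $\bbT^2$ assigns to
each point $p$ a closed cone $\Cone(p)\subset T_p\bbT^2$, made of a convex sector
and its negative, and bounded by two distinct lines which vary continuously with
$p$. A $C^1$ local diffeomorphism $f:\bbT^2\to\bbT^2$, invertible or not, is a
\emph{partially hyperbolic endomorphism} if for some cone family and some
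Riemannian metric,
\[
Df(v)\in\operatorname{int}\Cone \quad\text{and}\quad \|Df(v)\|>\|v\|
\qquad\text{for all non-zero } v\in\Cone.
\]
The \emph{centre direction} $E^c$ comes from the usual cone criterion
\cite[Section 2.2]{CP15}. Namely, the directions not interior to $\Cone(p)$ form a
closed projective interval $I(p)$, and $(D_pf)^{-1}$ sends $I(f(p))$ into the
interior of $I(p)$. These maps contract the Hilbert metrics uniformly, so the
intervals $(D_pf^n)^{-1}I(f^n(p))$ shrink, uniformly in $p$, to a line $E^c(p)$.
Thus $E^c$ is a continuous invariant line field lying outside $\Cone$, and
\begin{equation}\label{eventually}
v\notin E^c \quad\Longrightarrow\quad
Df^n(v)\in\operatorname{int}\Cone \ \text{ for all large } n.
\end{equation}

The map $f$ is \emph{dynamically coherent} if it preserves a foliation whose
leaves, the \emph{centre leaves}, are $C^1$ and tangent to $E^c$. Two such maps $f$
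and $g$ are \emph{leaf conjugate} if some homeomorphism $h$ of $\bbT^2$ sends each
centre leaf $\Leaf$ of $f$ to a centre leaf of $g$, with
$h(f(\Leaf))=g(h(\Leaf))$. The \emph{linearisation} of $f$ is the linear
endomorphism $A$ homotopic to it. It is \emph{hyperbolic} if its eigenvalues
$\mu,\lambda$ satisfy $|\mu|<1<|\lambda|$. In that case the centre leaves of $A$
are the lines parallel to the $\mu$-eigenspace.

\begin{theorem}[\cite{HH21}]\label{coherence}
Every partially hyperbolic endomorphism of $\bbT^2$ with hyperbolic linearisation
is dynamically coherent.
\end{theorem}

\begin{theorem}[\cite{HH21}]\label{leafconj}
Every partially hyperbolic endomorphism of $\bbT^2$ with hyperbolic linearisation
is leaf conjugate to its linearisation.
\end{theorem}

The hypothesis on $A$ cannot be dropped, as is shown by examples in
\cite{HH21,HSW19} which we do not revisit.

For diffeomorphisms, Theorem \ref{coherence} is due to Potrie
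\cite[Section 4.A]{Pot12}. The proof in \cite{HH21} follows a similar plan. It
approximates $E^c$ by a smooth foliation, adjusts this with the closing lemma, and
takes limits of its backward iterates. To show that the limit curves do not merge,
it uses the unstable foliation of the lifted map and a global product structure
obtained by adapting arguments from \cite{HP14}. The more general classification in
\cite{HH22}, on which \cite{AR26} relies, starts from the branching foliations of
Burago and Ivanov. We need none of these objects, nor the structure theory of
foliations of the torus. Our tools are the Poincar\'e--Bendixson theorem and
invariance of domain.

In Section \ref{seccoherence} we prove Theorem \ref{coherence}. Let $u$ be the
expanding coordinate of the semiconjugacy of Franks \cite{Fra70}. We show that $u$
is injective on every arc transverse to $E^c$, and it follows at once that its
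level sets form a centre foliation. In \cite{HH21} the leaves are identified with
these level sets only after the foliation has been built. The idea of starting from
the level sets appears in work of Das and Yorke \cite[Section 3]{DY15}. They assume
that the cones are centred on a fixed rational subspace expanded by $A$, so that
curves tangent to the cones cannot turn back. For an arbitrary cone family, ruling
out such turns is the main difficulty. Our contribution is a short way of doing so,
in Lemma \ref{large} and Proposition \ref{nofold}. Lemmas \ref{once} and
\ref{bounded} are standard in substance; the second is a weak form of the `length
versus volume' estimate of \cite{BBI04}.

In Section \ref{secconjugacy} we prove Theorem \ref{leafconj}. As in \cite{HH21},
we use Fuller's method \cite{Ful65} of averaging along leaves. The estimate which
this requires is again Proposition \ref{nofold}.

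\section{Dynamical coherence}\label{seccoherence}

Let $f_0$ be a partially hyperbolic endomorphism of $\bbT^2$ with hyperbolic
linearisation. Lift it to a diffeomorphism $f:\bbR^2\to\bbR^2$, and write $A$,
$\Cone$ and $E^c$ for the lifts of the other objects. Then $f(p+v)=f(p)+Av$ for
$v\in\bbZ^2$, and $\mu\neq0$ since $f$ is injective. Choose linear coordinates
$x,y:\bbR^2\to\bbR$ with
\[
x\circ A=\lambda x,\qquad y\circ A=\mu y.
\]
Scale them so that every point differs from some point of $\bbZ^2$ by less than $1$
in each coordinate. The \emph{width} and \emph{height} of a set $X$ are the
diameters of $x(X)$ and $y(X)$. Lengths are Euclidean, and \emph{periodic} means
invariant under $\bbZ^2$.

\begin{lem}\label{franks}
There are a continuous function $u:\bbR^2\to\bbR$ and a constant $C>0$ such that
$u-x$ is periodic and
\[
u\circ f=\lambda u,\qquad |u-x|\le C,\qquad
|y\circ f^n-\mu^n y|\le C\quad\text{for all } n\ge0.
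\]
\end{lem}

\begin{proof}
The functions $\xi=x\circ f-\lambda x$ and $\eta=y\circ f-\mu y$ are continuous and
periodic, hence bounded, and each $\xi\circ f^k$ is periodic. The claims follow
from the formulas
\[
u:=\lim_{n\to\infty}\lambda^{-n}\,x\circ f^n
=x+\sum_{k\ge0}\lambda^{-k-1}\,\xi\circ f^k
\]
and $y\circ f^n-\mu^ny=\sum_{k=0}^{n-1}\mu^{n-1-k}\,\eta\circ f^k$.
\end{proof}

An \emph{arc} is a $C^1$ path on a compact interval with non-vanishing derivative.
Call it a \emph{$u$-arc} if all its tangent vectors lie in the interior of $\Cone$,
and a \emph{$c$-arc} if they all lie outside $\Cone$. Both classes are preserved by
integer translations. The map $f$ takes $u$-arcs to $u$-arcs, and $f^{-1}$ takes
$c$-arcs to $c$-arcs.

\begin{lem}\label{once}
Arcs of either class have no self-intersections, and a $u$-arc meets a $c$-arc in
at most one point.
\end{lem}

\begin{proof}
We recall that if $\omega$ is a continuous nowhere zero $1$-form on $\bbR^2$, then
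no piecewise $C^1$ loop $\gamma$ satisfies $\omega(\gamma')>0$ everywhere,
one-sided derivatives included. Indeed, such a loop is locally injective, so its
shortest subloop is simple. By approximation we may take $\omega$ smooth. A vector
field spanning $\ker\omega$ then crosses the simple loop always in the same
direction, so its forward or backward flow preserves the enclosed disc. The
Poincar\'e--Bendixson theorem gives a zero of the field in this disc, which is
absurd.

As the plane is simply connected, there are continuous, pointwise independent
$1$-forms $\omega_1,\omega_2$ with $\Cone=\{v:\omega_1(v)\,\omega_2(v)\ge0\}$. Each
$\omega_i$ has constant sign along an arc of either class, which gives the first
claim. Suppose that a $u$-arc and a $c$-arc share two points. Travel between them
along the $u$-arc, in the direction in which both forms are positive, and return
along the $c$-arc. On the way back the forms have opposite signs, so one of them is
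positive on the whole loop. This is a contradiction.
\end{proof}

\begin{lem}\label{bounded}
For each $D>0$, the $u$-arcs and $c$-arcs of width and height at most $D$ have
uniformly bounded length.
\end{lem}

\begin{proof}
Let $J$ be such a $u$-arc. After an integer translation, $J$ lies in a compact set
depending only on $D$. Cover this set by finitely many small open discs $B_i$, each
with a linear functional $\ell_i$ whose kernel lies outside $\Cone(p)$ for all
$p\in\overline{B_i}$. By compactness there is $\varepsilon>0$ such that
$|\ell_i(v)|\ge\varepsilon|v|$ for all vectors $v$ in these cones. The segments in
$B_i$ on which $\ell_i$ is constant are $c$-arcs, so $\ell_i$ is injective on
$J\cap B_i$ by Lemma \ref{once}. Hence $J\cap B_i$ has length at most
$\varepsilon^{-1}\operatorname{diam}\ell_i(B_i)$, and we sum over $i$. For
$c$-arcs, choose the kernels in the interior of the cones instead.
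\end{proof}

We now use hyperbolicity to produce large arcs of each class.

\begin{lem}\label{large}
There are $c$-arcs of arbitrarily large height and $u$-arcs of arbitrarily large
width.
\end{lem}

\begin{proof}
Every point lies in a small open parallelogram in which all segments parallel to
the sides are $c$-arcs. Since the plane is connected, any two points can therefore
be joined by a finite chain of $c$-arcs. Take $p,q$ with $|y(p)-y(q)|>2C$, and join
them by a chain of $k$ such arcs. Its image under $f^{-n}$ is again a chain of $k$
$c$-arcs, and by Lemma \ref{franks},
\[
|y(f^{-n}p)-y(f^{-n}q)|\ \ge\ |\mu|^{-n}\bigl(|y(p)-y(q)|-2C\bigr)\longrightarrow\infty.
\]
Some arc of the chain has height at least $1/k$ times this quantity.

In the same way, join two points $p,q$ with $u(p)\ne u(q)$ by a chain of $u$-arcs,
and use $|x(f^np)-x(f^nq)|\ge|\lambda|^n|u(p)-u(q)|-2C$.
\end{proof}

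A single tall $c$-arc, moved around by integer translations, prevents every $u$-arc
in a horizontal strip from going far and coming back.

\begin{prop}\label{nofold}
For each $R>0$ there is $L>0$ such that an arc $J$ with endpoints $p,q$ has length
at most $L$ in either of the following cases:
\begin{enumerate}
\item $J$ is a $u$-arc of height at most $R$, and $|x(p)-x(q)|\le R$;
\item $J$ is a $c$-arc of width at most $R$, and $|y(p)-y(q)|\le R$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{large}, fix a $c$-arc $\sigma$ of height at least $R+2$, and let $W$
be its width. Let $J$ be as in (1), so that it lies in a strip
$S=\{y_0\le y\le y_0+R\}$, and put $m=\max\{x(p),x(q)\}$.

Suppose that some $z\in J$ has $x(z)>m+W+2$. By our scaling of the coordinates, an
integer translate $\sigma'$ of $\sigma$ meets both boundary lines of $S$ and lies
in $\{m<x<x(z)\}$. Then $\sigma'$ separates $z$ from $p$ and from $q$ within $S$.
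So $J$ meets $\sigma'$ once between $p$ and $z$, and again between $z$ and $q$,
contradicting Lemma \ref{once}.

Thus $J$ extends at most $W+2$ to the right of its endpoints, and likewise to the
left. Its width is at most $R+2W+4$, so Lemma \ref{bounded} bounds its length.
Case (2) is the same, with $x$ and $y$ exchanged and the two classes of arcs
exchanged.
\end{proof}

\begin{prop}\label{injective}
The function $u$ is injective on every arc which is nowhere tangent to $E^c$.
\end{prop}

\begin{proof}
Otherwise there is such an arc $J$ whose endpoints satisfy $u(p)=u(q)$. By
\eqref{eventually} and compactness, $f^n(J)$ is a $u$-arc for all large $n$, and
its length tends to infinity because vectors in $\Cone$ are uniformly expanded. By
Lemma \ref{franks}, the height of $f^n(J)$ exceeds that of $J$ by at most $2C$.
Moreover $u(f^np)=u(f^nq)$, so $|x(f^np)-x(f^nq)|\le2C$. This contradicts
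Proposition \ref{nofold}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{coherence}]
Near any point, choose affine coordinates $(a,b)$ and an open square $Q$ on which
$E^c$ is never parallel to the $b$-axis. On $Q$, the line field $E^c$ has a
continuous slope $\theta$. By Proposition \ref{injective}, $u$ is injective on the
segments of $Q$ parallel to the $b$-axis. Hence the map $(a,u):Q\to\bbR^2$ is
injective, and by invariance of domain it is a homeomorphism onto an open set. The
preimage of a small open rectangle is thus a chart in which each level set of $u$
is the graph $b=g(a)$ of a continuous function on an interval.

Consider the straight segment joining two points $(a,g(a))$ and $(a',g(a'))$ of
such a graph. It lies in $Q$, and $u$ takes the same value at its ends. By
Proposition \ref{injective} it is tangent to $E^c$ at one of its points $z$, that
is,
\[
\frac{g(a')-g(a)}{a'-a}=\theta(z).
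\]
Letting $a'\to a$ gives $g'(a)=\theta(a,g(a))$. So the graph is $C^1$ and tangent
to $E^c$.

The connected components of the level sets of $u$ therefore form a foliation $\Fc$
tangent to $E^c$. Since $u\circ f=\lambda u$ and $u(p+v)=u(p)+x(v)$ for
$v\in\bbZ^2$, both $f$ and the integer translations permute its leaves. Hence $\Fc$
descends to an $f_0$-invariant foliation of $\bbT^2$.
\end{proof}

\section{Leaf conjugacy}\label{secconjugacy}

We keep the notation of Section \ref{seccoherence}. The function $u$ will be the
first coordinate of the leaf conjugacy, and the second will be an average of $y$
along the leaves.

Orient $E^c$ on the plane, and let $\phi_t$ be the flow which moves along the leaves
of $\Fc$ at unit speed. This flow is continuous. Indeed, if $p_n\to p$, then the
orbits of the $p_n$ are precompact by the Arzel\`a--Ascoli theorem. Any limit is a
positively oriented unit speed curve through $p$, tangent to $E^c$, on which $u$ is
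constant, and so it is the orbit of $p$.

\begin{lem}\label{time}
There is $T>0$ such that $y(\phi_T(p))\neq y(\phi_{-T}(p))$ for all $p\in\bbR^2$.
\end{lem}

\begin{proof}
A segment of a leaf is a $c$-arc on which $u$ is constant, so its width is at most
$2C$. Apply Proposition \ref{nofold}(2) with $R=2C$, and take $2T>L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{leafconj}]
Define a continuous function
\[
s(p)=\frac1{2T}\int_{-T}^{T}y(\phi_t(p))\,dt.
\]
This is the mean of $y$ over the leaf segment of length $2T$ centred at $p$. It does
not depend on the orientation of $E^c$, so $s(p+v)=s(p)+y(v)$ for $v\in\bbZ^2$. By
Lemma \ref{time},
\[
\frac{d}{dt}\,s(\phi_t(p))=\frac{y(\phi_{t+T}(p))-y(\phi_{t-T}(p))}{2T}\ne0,
\]
so $s$ is injective on each leaf.

Define $h:\bbR^2\to\bbR^2$ by $x\circ h=u$ and $y\circ h=s$. In one of the charts
constructed above, points with the same value of $u$ lie on the same leaf. Hence $h$
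is locally injective, and so is a local homeomorphism by invariance of domain. Since
$h(p+v)=h(p)+v$ for $v\in\bbZ^2$, it descends to a local homeomorphism $h_0$ of
$\bbT^2$ which induces the identity on the fundamental group. By compactness $h_0$
is a covering map, and it has one sheet. Thus $h_0$ and $h$ are homeomorphisms.

Now $h$ maps each level set $\Leaf=\{u=t\}$ onto the line $\{x=t\}$, which is a
centre leaf of $A$. In particular $\Leaf$ is connected, so it is a single leaf of
$\Fc$. Finally,
\[
h(f(\Leaf))=h(\{u=\lambda t\})=\{x=\lambda t\}=A(h(\Leaf)).
\]
Projecting to $\bbT^2$ shows that $h_0$ is a leaf conjugacy between $f_0$ and its
linearisation.
\end{proof}

\end{document}
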